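# How to calculate $A$-Hilb $\mathbb C^3$ for every diagonal subgroup of $\mathrm{GL}(3,\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craw and Reid [CR] described the $A$-Hilbert scheme of a finite diagonal group $A\subset \mathrm{SL}(3,\mathbb C)$ by an explicit triangulation. This note treats all finite diagonal subgroups of $\mathrm{GL}(3,\mathbb C)$. Nakamura's irreducible Hilbert scheme is the normal toric variety obtained by superimposing three families of broken lines, and it has at worst nodes. The moduli scheme of all $A$-clusters has dimension 3, and a numerical test decides exactly when it coincides with Nakamura's. Normality fails for a cyclic subgroup of $\mathrm{SL}(4,\mathbb C)$.

## 1 Statement of the result

### 1.1 Three families of Newton polygons

Let $A\subset\mathrm{GL}(3,\mathbb C)$ be a finite diagonal group, $M\subset\mathbb Z^3$ the lattice of invariant Laurent monomials, and $L\supset\mathbb Z^3$ its dual. We identify a monomial with its exponent vector, so $u\le v$ means that $u$ divides $v$. Write $u\equiv v$ if $u-v\in M$. For a weight $w\in\mathbb R^3_{>0}$, a monomial $u$ is *$w$-minimal* if $w(u)\le w(v)$ for every monomial $v\equiv u$. Divisors of $w$-minimal monomials are $w$-minimal.

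For $j\ge1$, take the points $(b/i,f/i)$ with $x^i\equiv y^bz^f$ and $1\le i\le j$. Their Newton polygon is dual to the convex broken line
$$B_{1,j}:\quad w_1=\min\{(bw_2+fw_3)/i\}$$
in the open triangle $\Delta=\mathbb R^3_{>0}/\mathbb R_{>0}$. Define $B_{2,j}$ and $B_{3,j}$ likewise from the powers of $y$ and $z$. These lines are empty for $j\ge|A|$.

For $\frac15(1,2,3)$, for instance, the first family consists of
$$w_1=\min(3w_2,2w_3),\qquad w_1=\min(w_2/2,2w_3),\qquad w_1=\min(w_2/2,w_3/3).$$

### 1.2 Excess triples

Suppose that $a,\dots,f$ are positive integers such that $M$ contains
$$\beta_1=(a+d,-b,-f),\quad \beta_2=(-d,b+e,-c),\quad \beta_3=(-a,-e,c+f).\tag{1.1}$$
These vectors sum to zero and are orthogonal to some $h\in\mathbb R^3_{>0}$. We call them an *excess triple* if

- **(E1)** $\beta_1,\beta_2$ form a basis of $M\cap h^\perp$;
- **(E2)** $x^{a+d}$, $y^{b+e}$ and $z^{c+f}$ are $h$-minimal;
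- **(E3)** neither $x^{a+d}y^e$ nor $x^{a+d}z^c$ is $h$-minimal.

By (E2), $h$ is a vertex at which lines of all three families meet. So there are only finitely many places to look.

### 1.3 The main result

An *$A$-cluster* is an invariant subscheme $Z\subset\mathbb C^3$ for which $\mathcal O_Z$ is the regular representation. Write $A\text{-Hilb}\,\mathbb C^3$ for the moduli scheme of $A$-clusters. Nakamura's Hilbert scheme $Y$ is the reduced closure in it of the locus of free orbits.

**Theorem 1.1.** *The lines $B_{i,j}$ cut $\Delta$ into triangles and quadrilaterals, and the cones over these form a fan $\Sigma$. Each maximal cone is spanned either by a basis $v_1,v_2,v_3$ of $L$, or by such a basis together with $v_1-v_2+v_3$. The toric variety $Y_\Sigma$ is $Y$. In particular, $Y$ is normal and has at worst ordinary double points.*

**Theorem 1.2.** *The scheme $A\text{-Hilb}\,\mathbb C^3$ has dimension 3, and its tangent spaces have dimension at most 6. The following are equivalent:*

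1. *$A\text{-Hilb}\,\mathbb C^3=Y_\Sigma$ as schemes;*
2. *$A\text{-Hilb}\,\mathbb C^3$ is irreducible;*
3. *$M$ contains no excess triple.*

*Every excess triple gives a compact 3-dimensional component other than $Y$.*

**Theorem 1.3.** *Nakamura's Hilbert scheme of $\frac1{26}(3,25,10,14)\subset\mathrm{SL}(4,\mathbb C)$ is not normal. Hence Nakamura's Hilbert scheme is normal for all finite diagonal subgroups of $\mathrm{GL}(n,\mathbb C)$ if and only if $n\le3$.*

**Corollary 1.4.** *Every member of the Hilbert basis of $L\cap\mathbb R^3_{\ge0}$ spans a ray of $\Sigma$. Thus every essential divisor over $\mathbb C^3/A$ appears on $Y$.*

**Corollary 1.5.** *We have $A\text{-Hilb}\,\mathbb C^3=Y_\Sigma$ if $|A|\le13$. The same holds if $A$ has no reflections and $\mathbb C^3/A$ is canonical, with the single exception of $\frac1{14}(1,9,11)$.*

### 1.4 Earlier work

For $A\subset\mathrm{SL}(3,\mathbb C)$, Nakamura [N] proved that $Y$ is a crepant resolution, and Craw and Reid [CR] found its fan. In that case $Y$ is the whole moduli scheme [IN, CR, BKR].

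Nakamura asked whether $Y$ is always normal. Craw, Maclagan and Thomas [CMT] gave a counterexample in $\mathrm{GL}(6,\mathbb C)$, and showed that the moduli scheme for $\frac1{14}(1,9,11)$ is reducible. In dimension 3, Kędzierski [Ke] proved that $Y$ has at worst nodes when $\mathbb C^3/A$ is terminal, and Kaijima [Ka] recently extended this to canonical quotients.

Corollary 1.4 answers [CDY, Problem 1.1] for $\mathbb Q$-factorial affine toric threefolds. The canonical case, and the deduction from nodes, are in [Ka]. The answer is negative in dimension 4 [CKY].

Graphs and flips come from [N] and [MT]. The closest precedent for Proposition 3.1 is the work of Bárány and Scarf [BS] on integer programs with a generic real $4\times3$ matrix, and the alternative of three or four generators goes back to them. Here we need a statement about semigroups, without genericity, and prove it directly. The bound six in Lemma 2.2 has a counterpart for facets in [BMO].

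## 2 Graphs and moves

### 2.1 The charts

This subsection applies in any dimension. A *graph* $\Gamma$ is a set of monomials, closed under taking divisors, with exactly one member in each eigenspace of $A$. Its members are called *standard*, and $u^*$ denotes the standard monomial congruent to $u$.

Write a vector as $p=p^+-p^-$ with $p^+,p^-$ coprime monomials, its *head* and *tail*. A *move* is a nonzero $p\in M$ whose tail is standard. We use three facts constantly.

- **(M1)** The head of a move is not standard.
- **(M2)** If $u\notin\Gamma$, then $u-u^*$ is a move. If also $u/x\in\Gamma$, then $x\nmid u^*$, since otherwise $u/x\equiv u^*/x$ would be distinct standard monomials.
- **(M3)** If $p,g$ are moves with $g^+\le p^+$, then $p-g=(p^+-g)-p^-$ is zero or a move.

The clusters for which $\Gamma$ is a basis of $\mathcal O_Z$ form an affine open subscheme $U_\Gamma$, and these cover the moduli scheme. Each move $p$ defines a function $t_p$ on $U_\Gamma$ by $x^{p^+}=t_px^{p^-}$. It has weight $p$ for the diagonal torus $T$. The $t_p$ generate the coordinate ring, and their common zero is the monomial cluster, which we also call $\Gamma$.

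For moves $p,q$ we have
$$t_{p+q}=t_pt_q\qquad\text{if }\gamma=\max\big(q^-,(p+q)^-\big)\text{ is standard}.\tag{2.1}$$
To see this, reduce the monomial $\gamma+p+q$ first to $\gamma+q$ and then to $\gamma$.

A graph is *coherent* if some weight $w$ is positive on all its moves. Equivalently, it is the set of $w$-minimal monomials for some $w$. Let $S_\Gamma$ be the semigroup generated by the moves, and $\sigma_\Gamma$ its dual cone. Since $S_\Gamma$ contains all invariant monomials, it generates $M$ as a group.

We quote the following from [N, Theorem 2.11], as corrected in [CMT, Corollary 1.2 and Theorem 1.3].

> The monomial clusters on $Y$ are the coherent graphs. Their charts $Y\cap U_\Gamma=\operatorname{Spec}\mathbb C[S_\Gamma]$, on which $t_p=x^p$, cover $Y$. Their cones $\sigma_\Gamma$ form the fan of the normalisation of $Y$.

### 2.2 Corners and flips

A *corner* is a move whose head is a minimal nonstandard monomial. By (M2), every such monomial is the head of exactly one corner. A corner $p$ is *flippable* if
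$$p^-+(g^+-p^+)^+\notin\Gamma\quad\text{for every corner }g\ne p.\tag{2.2}$$
The monomial in (2.2) is never divisible by $p^+$, since that would give $g^+\ge p^+$.

**Lemma 2.1.** *(i) If a move $p$ is not flippable, there are moves $g,q$ with $p=g+q$ and $t_p=t_gt_q$.*

*(ii) If $p$ is flippable, then $x^{p^+}-tx^{p^-}$ and the heads of the other corners generate the ideal of a cluster in $U_\Gamma$, for every $t\in\mathbb C$.*

**Proof.** (i) If $p$ is not a corner, choose a corner $g$ with $g^+\le p^+$. Otherwise choose $g$ violating (2.2). In both cases $\gamma=p^-+(g^+-p^+)^+$ is standard and $\gamma+p-g\ge0$. So $q=p-g$ is a move, and (2.1) applies.

(ii) Take a term order with $x^{p^+}>x^{p^-}$. The S-polynomials are scalar multiples of the monomials (2.2), and each of these is divisible by the head of a corner other than $p$. So the generators form a Gröbner basis with standard monomials $\Gamma$. ∎

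Write $C_p$ for the curve in (ii). On it the monomial $\gamma+jp$ equals $t^j$ times $\gamma$, for $\gamma\in\Gamma$, and all other monomials vanish. If $p^-\neq0$, the limit as $t\to\infty$ is another graph, the *flip* of $\Gamma$ along $p$. It replaces each $\gamma$ by the last monomial in the sequence $\gamma,\gamma+p,\gamma+2p,\dots$

### 2.3 At most six flippable corners

The corners whose heads are pure powers are written
$$\xi=(l,-b,-f),\qquad\eta=(-d,m,-c),\qquad\zeta=(-a,-e,n),$$
where $0\le a,d<l$, $\ 0\le b,e<m$ and $0\le c,f<n$. A *$yz$-corner* is one whose head involves exactly $y$ and $z$. If $g$ is a $yz$-corner, $\eta$ or $\zeta$, put $\ell(g)=-g_1\ge0$.

**Lemma 2.2.** *(i) The head of a flippable corner does not involve all three variables.*

*(ii) If $\lambda=(-l',b',f')$ is a flippable $yz$-corner, then $l'>\ell(g)$ for $g=\eta$, for $g=\zeta$, and for every other $yz$-corner $g$.*

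*(iii) In that case $(l-l'-1,\,b'-1,\,f'-1)$ is standard.*

**Proof.** (i) Such a corner violates (2.2) with $g=\xi$.

(ii) The heads of $g$ and $\lambda$ are incomparable, so by symmetry assume $g_2>b'$ and $g_3<f'$. Suppose $\ell(g)\ge l'$. Then $\lambda-g$ has the standard tail $y^{g_2-b'}$. Its head $(\ell(g)-l',0,f'-g_3)$ is therefore divisible by the head of a corner $v\neq\lambda$. But then $\lambda^-+(v^+-\lambda^+)^+\le g^-$, contrary to (2.2).

(iii) If a corner $v$ had head dividing this monomial, then $\lambda^-+(v^+-\lambda^+)^+$ would divide $x^{l-1}$. ∎

So the flippable corners are among $\xi,\eta,\zeta$ and at most three others,
$$\lambda=(-l',b',f'),\qquad\mu=(d',-m',c'),\qquad\nu=(a',e',-n').$$
When flippable, these satisfy respectively $l'>a,d$, $\ m'>b,e$ and $n'>c,f$.

**Lemma 2.3.** *Let $\lambda=(-l',b',f')$ be any $yz$-corner with $l'>a,d$, and put*
$$\delta=\lambda-\eta-\zeta=(a+d-l',\ b'+e-m,\ f'+c-n).$$
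*The following are equivalent:*

1. *$\delta\ge0$;*
2. *$\delta$ has at most one negative coordinate;*
3. *$\lambda-\eta$ is a move;*
4. *$\lambda-\zeta$ is a move.*

*If they hold, then $\delta$ is zero or has all coordinates positive.*

We then call $\lambda$ an *apex*.

**Proof.** The projections of $\delta^+$ to the three coordinate planes divide $\zeta^-$, divide $\eta^-$, and properly divide $\lambda^+$. So they are standard. Hence if $\delta$ is a move, all its coordinates are positive.

Under (2), the tail of $\delta$ is a standard pure power, so $\delta$ is zero or a move. Under (3), the head $z^{f'+c}$ of $\lambda-\eta$ is divisible by $z^n$, so $\delta$ is zero or a move by (M3). Thus each of (2) and (3) implies (1) and the last assertion.

Conversely, (1) implies (2). It also implies that the tail $(l'-d,m-b',0)$ of $\lambda-\eta$ divides $\zeta^-$, which gives (3). Condition (4) is symmetric to (3). ∎

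## 3 Triangles and parallelograms

### 3.1 The generators of a chart

In this section $\Gamma$ is coherent, $S=S_\Gamma$, and $H$ is the minimal generating set of $S$. It has at least three members. They are flippable by Lemma 2.1(i), and no difference of two of them is a move.

**Proposition 3.1.** *Let $H'$ be either $H$, or $H$ together with one further flippable corner other than $\xi,\eta,\zeta$. Assume that no difference of two members of $H'$ is a move, and that $|H'|\ge4$. Then, after permuting the coordinates, either*

*(a) $H'=\{\xi,\lambda,\eta,\mu\}$ and $\xi+\lambda=\eta+\mu$; or*

*(b) $H'=\{\xi,\lambda,\mu,\nu\}$ and $\xi+\lambda=\mu+\nu$.*

**Proof.** The vector $\eta-\lambda=(l'-d,\,m-b',\,-c-f')$ has tail $z^{c+f'}$. Hence
$$\eta,\lambda\in H'\ \Longrightarrow\ f'+c\ge n,\tag{3.1}$$
and likewise after any permutation of the coordinates.

If $\eta,\lambda,\zeta$ all belonged to $H'$, then (3.1) would give $\delta_2,\delta_3\ge0$, and $\lambda-\eta$ would be a move by Lemma 2.3. So this triple and its permutations are excluded. It follows that $H'$ is one of the two listed sets.

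*Case (a).* Put
$$\varepsilon=\xi+\lambda-\eta-\mu=\big((l-d')-(l'-d),\ \ (m'-b)-(m-b'),\ \ (f'+c)-(f+c')\big).$$
The three pairs of brackets lie in $[1,l-1]$, $[1,m-1]$ and $[n,2n-2]$ respectively, the last by (3.1). So $|\varepsilon_1|<l$, $|\varepsilon_2|<m$ and $|\varepsilon_3|<n$.

Suppose $\varepsilon\ne0$. One of $\pm\varepsilon$ has at most one negative coordinate, and is therefore a move. Exchanging $x$ and $y$ if necessary, assume that it is $\varepsilon$. Since $\varepsilon_2<b'$ and $\varepsilon_3<f'$, Lemma 2.2(iii) forces $\varepsilon_1\ge l-l'$, that is, $d'\le d$. Then $c'>c$, because $\mu^+$ does not divide $\eta^-$. The tail of
$$v=\eta+\mu-\lambda=\big(l'-d+d',\ (m-m')-b',\ (c'-c)-f'\big)$$
properly divides $\lambda^+$, so $v$ is a move. Now $\xi=v+\varepsilon$ contradicts $\xi\in H$.

*Case (b).* Put
$$\varepsilon=\xi+\lambda-\mu-\nu=\big(l-l'-d'-a',\ \ b'-(b+e'-m'),\ \ f'-(f+c'-n')\big).$$
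By (3.1), $b+e'\ge m>m'$ and $f+c'\ge n>n'$. So $\varepsilon^+$ is standard by Lemma 2.2(iii).

Suppose $\varepsilon\ne0$, so that $-\varepsilon$ is a move. As $\lambda^+$ does not divide $\xi^-$, we may assume by symmetry that $b'>b$. The vector
$$v=\xi+\lambda-\nu=\big((l-l')-a',\ (b'-b)-e',\ f'-f+n'\big)$$
has positive last coordinate, and its tail properly divides $\nu^+$. So $v$ is a move, and $\mu=v+(-\varepsilon)$ is not in $H$. Then $H=\{\xi,\lambda,\nu\}$ is a basis of $M$ generating $S$, which contradicts $v\in S$. ∎

### 3.2 Proof of Theorem 1.1

Take $H'=H$. Since $H$ generates $M$, it is either a basis of $M$, or consists of four vectors $p,q,r,s$ with $p+q=r+s$, any three of which form a basis. So $\mathbb C[S]$ is a polynomial ring or $\mathbb C[X_1,\dots,X_4]/(X_1X_2-X_3X_4)$. Both are normal, and the dual cones have the stated shapes. Thus $Y$ is the toric variety of the fan formed by the $\sigma_\Gamma$.

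A positive weight $w$ lies in the interior of some $\sigma_\Gamma$ exactly when every eigenspace has a unique $w$-minimal monomial. Suppose that two $w$-minimal monomials are congruent, and cancel their common factor. Of two coprime nonconstant monomials in three variables, one is a pure power, say $x^j$. Now $x^j$ is $w$-minimal and ties with another monomial precisely when $w\in B_{1,j}$. So the interiors of the $\sigma_\Gamma$ are the components of the complement of the lines. ∎

Corollary 1.4 follows, because every lattice point in a cone of either shape is a sum of primitive generators of that cone.

### 3.3 Flippable corners that are not generators

**Lemma 3.2.** *(i) If every flippable corner lies in $H$, then $U_\Gamma=Y\cap U_\Gamma$ as schemes.*

*(ii) For flippable $p$, the curve $C_p$ lies on $Y$ if and only if $p\in H$.*

*(iii) If $\lambda$ is flippable and not in $H$, then $\lambda=\eta+\zeta$.*

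**Proof.** (i) The coordinate ring of $U_\Gamma$ is positively graded, so by Lemma 2.1(i) it is generated by the $t_p$ with $p\in H$. If $|H|=3$ we are done. Otherwise we must check the equation of the node on $U_\Gamma$.

The tail of $\xi+\lambda=(l-l',b'-b,f'-f)$ divides $\xi^-$, so $t_\xi t_\lambda=t_{\xi+\lambda}$ by (2.1). Likewise $t_\eta t_\mu=t_{\eta+\mu}$, which settles case (a). In case (b), $\mu+\nu=\xi+\lambda$ has at most one negative coordinate. Its tail therefore divides $\mu^-$ or $\nu^-$, and $t_\mu t_\nu=t_{\mu+\nu}$.

(ii) If $p\in H$, then $p$ spans an edge of the cone of $S$. On the corresponding toric curve of $Y$, the functions $t_g$ vanish for all corners $g\ne p$, so this curve is $C_p$. If $p\notin H$, then on $Y$ the function $t_p$ is a monomial in the $t_q$ with $q\in H$. These vanish on $C_p$, and $t_p$ does not.

(iii) Suppose that Proposition 3.1 applies to $H\cup\{\lambda\}$. Then $H$ is a basis, and the relation expresses $\lambda\in S$ in this basis with a negative coefficient, which is impossible. So $\lambda-s$ is a move for some $s\in H$. (The difference $s-\lambda$ cannot be one, since $s\in H$.)

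The tail of $\lambda-\xi$ is $x^{l+l'}$. The tails of $\lambda-\mu$ and $\lambda-\nu$ are monomials of the form (2.2). None of these is standard, so $s$ is $\eta$ or $\zeta$, and $\lambda$ is an apex.

If $\delta\ne0$, then the head of $\eta+\zeta=\lambda-\delta$ properly divides $\lambda^+$. Then $-(\eta+\zeta)$ is a move, contradicting coherence. ∎

## 4 Arbitrary graphs

### 4.1 The dimension of the moduli scheme

Call $l+m+n$ the *size* of $\Gamma$. Flipping $\lambda$ removes $x^{l'}$ from $\Gamma$ and adds only monomials divisible by $yz$. So a flip along $\lambda$, $\mu$ or $\nu$ lowers the size.

**Proposition 4.1.** *Every tangent space of $A\text{-Hilb}\,\mathbb C^3$ has dimension at most 6, and every component has dimension at most 3.*

**Proof.** By Lemma 2.1(i), the $t_p$ with $p$ flippable generate the maximal ideal of the local ring at $\Gamma$. Every cluster degenerates under $T$ to a monomial one, so the first assertion follows by semicontinuity.

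Let $X$ be a component and $\Gamma\in X$ a graph of least size. Suppose $\dim X>3$. Then $X\cap\{t_\xi=t_\eta=t_\zeta=0\}$ has positive dimension at $\Gamma$. Cutting down by further functions $t_q$, we find in it an irreducible $T$-invariant curve $C$ through $\Gamma$.

Some flippable $p$ has $t_p\ne0$ on $C$, and $p$ must be $\lambda$, $\mu$ or $\nu$. Nonzero eigenfunctions on $C$ that vanish at $\Gamma$ have positively proportional weights, and distinct corners are not positively proportional. So $C=C_p$. Then $X$ contains the flip of $\Gamma$, which has smaller size. This is a contradiction. ∎

### 4.2 Finding a flip that lowers the degree in $x$

**Lemma 4.2.** *(i) If $\eta$ is not flippable, there is a $yz$-corner $g$ with $\ell(g)>d$ and $g_3+c<n$.*

*(ii) Let $\lambda=(-l',b',f')$ maximise $\ell$ among the $yz$-corners, and suppose $l'>a,d$. If $\lambda$ is not flippable, it is an apex.*

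**Proof.** Let $p$ be $\eta$ or $\lambda$ respectively. Choose a corner $v\ne p$ such that $\gamma=p^-+(v^+-p^+)^+$ is standard. Since $v^+\not\ge p^+$, we may assume $v_2<p_2$, exchanging $y$ and $z$ in case (ii) if necessary. Then $\gamma_2=0$, and $v^+$ divides $\gamma+p-(0,1,0)$.

Let $j\ge0$ be least such that
$$u=(j,\ p_2-1,\ \gamma_3+p_3)$$
is not standard. The monomial $\gamma'=(\ell(p)+j,0,\gamma_3)$ divides $\gamma$, so it is standard.

*Suppose $j=0$.* Take a corner $g$ with $g^+\le u$. It is a $yz$-corner or $\zeta$.

If $g$ is a $yz$-corner, then $\ell(g)>\ell(p)$. Otherwise $g-p$ would have head dividing $\gamma'$ and tail properly dividing $p^+$. So we are in case (i), and $g_3+c\le\gamma_3<n$.

If $g=\zeta$, then $n\le\gamma_3+p_3$, so we are in case (ii). The tail $(l'-a,0,n-f')$ of $\lambda-\zeta$ divides $\gamma'$, so $\lambda$ is an apex.

*Suppose $j>0$.* By (M2), $u^*=(0,i,k)$. The vector
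$$q=p-(u-u^*)=(-\ell(p)-j,\ i+1,\ k-\gamma_3)$$
has tail dividing $\gamma'$, so it is a move. Take a corner $g$ with $g^+\le q^+$. Since $(0,i,k)$ is standard, $g_2=i+1$. So $g$ is a $yz$-corner or $\eta$.

If $g$ is a $yz$-corner, then $\ell(g)\ge\ell(p)+j$. Otherwise
$$q-g=(\ell(g)-\ell(p)-j,\ 0,\ k-\gamma_3-g_3)$$
would have standard head and tail. So we are in case (i), where $\gamma_3\ge c$, and $g_3+c\le k<n$.

If $g=\eta$, then $i=m-1$. The head of the move $u-u^*=(j,\,p_2-m,\,\gamma_3+p_3-k)$ cannot divide $\gamma'$, so $k<p_3$. Thus we are in case (ii), with $k<f'$. By (M3),
$$q-\eta=(d-l'-j,\ 0,\ k-\gamma_3+c)$$
is a move. So $k-\gamma_3+c\ge n$, and hence $f'+c>n$. By (M3) again,
$$q-\eta-\zeta=(a+d-l'-j,\ e,\ k-\gamma_3+c-n)$$
is zero or a move. Its last two coordinates are at most those of $u^*$, so its first is nonnegative. Hence $\delta_1,\delta_3>0$, and $\lambda$ is an apex. ∎

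**Proposition 4.3.** *A graph that is not coherent has a flippable corner $p$ with $p_1<0$.*

**Proof.** The form $\varphi(p)=np_2+mp_3$ exceeds $-2mn$ on all moves, and is positive on moves with $p_1=0$. If no move had $p_1<0$, the weight $(2mn,n,m)$ would make $\Gamma$ coherent. So some move has $p_1<0$.

It follows that $\ell$ is positive on $\eta$, on $\zeta$ or on some $yz$-corner. Otherwise, applying (M3) repeatedly to that move would preserve its first coordinate and lower $\varphi$ indefinitely.

If the maximum of $\ell$ is attained by $\eta$ or $\zeta$, that corner is flippable by Lemma 4.2(i) and symmetry. Otherwise it is attained by a $yz$-corner $\lambda$ with $l'>a,d$, and we are done unless $\lambda$ is an apex.

In that case $d\ge l'-a>0$, and we claim that $\eta$ is flippable. If not, take $g$ from Lemma 4.2(i). Then $g_3<n-c\le f'$, so $g_2>b'$. The vector
$$\eta-g=(\ell(g)-d,\ m-g_2,\ -c-g_3)$$
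has standard tail, and its head divides $(l'-d,m-b',0)\le\zeta^-$. This contradicts (M1). ∎

## 5 Proof of Theorem 1.2

Proposition 4.1 gives the assertions on dimension, and (1) obviously implies (2).

### 5.1 An excess triple gives a component

Fix an excess triple. In each eigenspace, form a network whose vertices are the $h$-minimal monomials, with an arrow $u\to u-\beta_i$ whenever both ends are monomials. If one end of such an arrow is $h$-minimal, so is the other.

**Lemma 5.1.** *Each network is a tree. It has exactly one vertex, its* root, *that is divisible by none of $x^{a+d},y^{b+e},z^{c+f}$.*

**Proof.** Connectedness is the classical argument for three binomials [H]. By (E1), two vertices satisfy $u-v=\sum i_k\beta_k$ with $\min i_k=0$. If, say, $i_1>i_2,i_3$, then $u_1\ge a+d$ and we replace $u$ by $u-\beta_1$. If $i_1=i_2>i_3$, then $v-u=i_1\beta_3$ and we replace $v$ by $v-\beta_3$. Each step lowers $\max i_k-\min i_k$.

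Suppose that an arrow in direction $\beta_1$ starts at $u$. Then $x^{a+d}$ divides $u$, so $u_2<e$ and $u_3<c$ by (E3). Hence $u$ meets no arrow in another direction. The same holds for $\beta_2$ and $\beta_3$, because
$$x^{a+d}y^e\equiv y^{b+e}z^f\equiv z^{c+f}x^d,\qquad x^{a+d}z^c\equiv y^{b+e}x^a\equiv z^{c+f}y^b,\tag{5.1}$$
and $h$ is constant on each chain. A cycle containing $u\to u-\beta_i$ would therefore contain $u+\beta_i,u+2\beta_i,\dots$, which is impossible.

Finally, at most one arrow starts at each vertex. In a tree, this leaves exactly one vertex at which none starts. ∎

For $\alpha\in(\mathbb C^*)^3$, let $I_\alpha$ be generated by the monomials that are not $h$-minimal and the three binomials $x^{\beta_i^+}-\alpha_ix^{\beta_i^-}$. By the lemma, each eigenspace of the quotient is 1-dimensional, and any of its $h$-minimal monomials is a basis. So the $I_\alpha$ are distinct clusters, all supported at the origin.

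The ratios $\alpha_i$ are regular functions on the open set of clusters where the $x^{\beta_i^-}$ are nonzero. On $Y$ they satisfy $\alpha_1\alpha_2\alpha_3=1$. So the closure $E$ of our family is a compact threefold not contained in $Y$. It is a component by Proposition 4.1. This proves the last assertion of the theorem, and shows that (2) implies (3).

### 5.2 Finding an excess triple

**Lemma 5.2.** *Suppose that a coherent graph has a flippable corner $\lambda\notin H$. Then $-\lambda,\eta,\zeta$ form an excess triple.*

**Proof.** By Lemma 3.2(iii), $l'=a+d$, $m=b'+e$ and $n=c+f'$. The inequalities $l'>a,d$, $b'<m$ and $f'<n$ show that $a,c,d,e>0$. So the triple has the form (1.1), with $b',f'$ in place of $b,f$. Let $h$ be its normal, and let $w$ be a weight positive on all moves.

We claim that $h$ is positive on $H\setminus\{\eta,\zeta\}\subset\{\xi,\mu,\nu\}$. First, any real vector $p$ with $w(p)>0$ and $p_2,p_3\le0$ has $h(p)>0$. Indeed, since $mn>ce$, adding a suitable nonnegative combination of $\eta$ and $\zeta$ turns $p$ into some $(s,0,0)$, and applying $w$ gives $s>0$. This deals with $\xi$.

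For $\mu$, note that $\mu+\eta=(d'-d,\,m-m',\,c'-c)$ is a move, with $m-m'<b'$ and $c'-c<f'$. Hence $d'>d$. The vector $\mu+(m'/m)\eta$ thus has positive first coordinate and zero second coordinate. It is either nonnegative or covered by the preceding paragraph, so $h(\mu)>0$. The case of $\nu$ is symmetric.

Therefore $h\ge0$ on $S$, all standard monomials are $h$-minimal, and $S\cap h^\perp=\mathbb N\eta+\mathbb N\zeta$. This gives (E2). It also gives (E1), because $S$ is saturated.

If $x^{l'}y^e$ were $h$-minimal, its standard form would be $(l',e,0)-i\eta-j\zeta$ with $i,j\ge0$. Here $(i,j)\ne(0,0)$, since $x^{l'}y^e$ is the monomial (2.2) for $p=\lambda$ and $g=\eta$. The third coordinate gives $ic\ge jn$, so $i>j$. The second gives $(j+1)e\ge im$, which is absurd. The same argument applies to $x^{l'}z^c$, proving (E3). ∎

**Lemma 5.3.** *If $\eta$ and $\lambda$ are flippable in a coherent graph, then $C_\eta$ and $C_\lambda$ lie on a common irreducible surface in $U_\Gamma$.*

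**Proof.** Consider $x^{\lambda^+}-sx^{\lambda^-}$, $\ x^{\eta^+}-tx^{\eta^-}$, and the heads of the other corners. Use a term order refining a weight that defines $\Gamma$.

Every monomial occurring in an S-polynomial has the form (2.2) with $p=\lambda$ or $p=\eta$, so it is nonstandard. For $p=\lambda$ its exponent of $y$ is less than $m$, and for $p=\eta$ that exponent is zero. So it is divisible by neither $\lambda^+$ nor $\eta^+$, and hence by the head of some other corner. We therefore have a Gröbner basis for all $(s,t)\in\mathbb C^2$. ∎

**Proof that (3) implies (1).** Assume that there is no excess triple. We first show that in every coherent graph, all flippable corners lie in $H$.

Let $\Gamma$ be a counterexample of least size. By Lemma 5.2 and symmetry, we may assume that the offending corner is $\eta$. Some member of $H$ has positive second coordinate, because $S$ contains a power of $y$. That member is $\lambda$ or $\nu$, and by symmetry we take it to be $\lambda$.

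By Lemma 3.2(ii), $C_\lambda$ lies on $Y$ and $C_\eta$ does not. So the flip $\Gamma'$ along $\lambda$ is coherent, and it has smaller size. By minimality and Lemma 3.2(i), $U_{\Gamma'}\subset Y$. The closure of the surface in Lemma 5.3 passes through $\Gamma'$, so it lies in $Y$. But it contains $C_\eta$, a contradiction.

Thus $U_\Gamma=Y\cap U_\Gamma$ as schemes for every coherent $\Gamma$. It remains to see that all graphs are coherent. Otherwise choose a noncoherent $\Gamma$ minimising $\sum_{\gamma\in\Gamma}\gamma_1$, and flip along the corner $p$ of Proposition 4.3. The sum decreases, so the resulting graph $\Gamma'$ is coherent. The closure of $C_p$ then meets the open set $U_{\Gamma'}\subset Y$. So $\Gamma\in Y$, which is a contradiction. ∎

### 5.3 Proof of Corollary 1.5

Suppose there is an excess triple. Let $\rho$ and $\rho'$ be the roots of the two eigenspaces in (5.1). If $\rho_1\ge d$, then $\rho/x^d\equiv z^{c+f}$ would contradict (E2), in view of (E3). Arguing in the same way with the other five monomials in (5.1), we get
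$$\rho<(d,e,f),\qquad\rho'<(a,b,c)$$
in every coordinate.

Put $\theta=\rho-\rho'$. Then $(\theta_1,\,\theta_2-e,\,c+\theta_3)\in M$. If $\theta_1\ge0\ge\theta_3$, its head divides $x^dz^c$ and its tail properly divides $y^{b+e}$. These would be two roots in one eigenspace. So $\theta_1\ge0$ implies $\theta_3>0$, and cyclically.

Hence the coordinates of $\theta$ are all positive or all negative. It follows that $xyz$ is $h$-minimal, and that either $d,e,f\ge2$ or $a,b,c\ge2$. Accordingly, all 14 divisors of
$$xyz,\ xy^2,\ yz^2,\ x^2z\qquad\text{or of}\qquad xyz,\ x^2y,\ y^2z,\ xz^2$$
are roots. So $|A|\ge14$, and none of these divisors except 1 is invariant.

By Ishida and Iwashita [II], the reflection-free groups with canonical quotient are, up to permuting coordinates,

- the subgroups of $\mathrm{SL}(3,\mathbb C)$, which fix $xyz$;
- the groups $\frac1r(1,-1,k)$, which fix $xy$;
- the groups $\frac1{4k}(1,2k+1,-2)$, which fix $x^2z$ and $y^2z$;
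- $\frac19(1,4,7)$ and $\frac1{14}(1,9,11)$.

Only the last can have an excess triple. It does have one, with $h=(1,1,1)$:
$$(3,-1,-2),\qquad(-2,3,-1),\qquad(-1,-2,3).$$
Indeed, no monomial of degree at most 2 is congruent to $x^3$, $y^3$ or $z^3$, whereas $x^3y^2\equiv xyz$ and $x^3z\equiv1$. Both $M\cap h^\perp$ and the span of the triple have index 7 in $\mathbb Z^3\cap h^\perp$. ∎

### 5.4 Example and remarks

One might hope that the whole moduli scheme is always a local complete intersection, as $Y$ is. This is false.

The group $\frac1{19}(7,8,10)$ has the excess triple $(4,-1,-2)$, $(-2,3,-1)$, $(-2,-2,3)$, with $h=(7,8,10)$. The divisors of
$$x^3,\ x^2y,\ xy^3,\ y^4,\ xyz,\ yz^2,\ z^3$$
form the graph of the weight $h+(\epsilon,0,0)$ for small $\epsilon>0$. By Lemma 2.2, its flippable corners are among
$$\xi=(4,-1,-2),\quad\eta=(-3,5,0),\quad\zeta=(-3,0,4),\quad\mu=(2,-3,1),\quad\nu=(2,2,-3).$$
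With $D=t_\xi-t_\mu t_\nu$, relation (2.1) gives
$$t_\eta t_\mu-t_\zeta t_\nu=t_\eta D=t_\zeta D=0.$$
These equations define the reduced union in $\mathbb C^5$ of the node on $Y$ and the 3-space $t_\eta=t_\zeta=0$, which is open in $E$. So they define $U_\Gamma$, which needs three equations in codimension two.

When excess triples exist, this note does not classify all the components of $A\text{-Hilb}\,\mathbb C^3$, nor decide whether the scheme is always reduced.

## 6 Proof of Theorem 1.3

Let $A=\frac1{26}(3,25,10,14)$ act on $x,y,z,t$. The eigenspace of $x^iy^jz^kt^l$ is determined by the residue of
$$g=(3i+l)-(j+3k)\pmod{13}$$
together with the parity of $i+j$.

Take $h=(3,1,3,1)$. A monomial has weight at least $|g|$, so in weight at most 6 the residue determines the integer $g$. The $h$-minimal monomials are then easily listed.

| residue $g$ | one parity | the other parity |
|---|---|---|
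| $0,1,2$ | $t^g$ | $yt^{g+1}$ |
| $3,4,5$ | $t^g$ | $xt^{g-3}$ |
| $6$ | $t^6,\ x^2$ | $xt^3$ |
| $-1,-2$ | $y^{-g}$ | $y^{1-g}t$ |
| $-3,-4,-5$ | $y^{-g}$ | $y^{-g-3}z$ |
| $-6$ | $y^6,\ z^2$ | $y^3z$ |

Deleting $x^2$ and $z^2$ leaves the coherent graph $\Gamma$ of the weight $h+(\epsilon,0,\epsilon,0)$. Every move has $h\ge0$. A move with $h=0$ has $h$-minimal head and tail, so it is one of
$$p=(2,0,0,-6),\qquad q=(0,-6,2,0).$$
Hence $S_\Gamma\cap h^\perp=\mathbb Np+\mathbb Nq$.

However, $\tfrac12(p+q)=(1,-3,1,-3)$ belongs to $M$, since $3-75+10-42=-4\cdot26$. So $S_\Gamma$ is not saturated in the group $M$ that it generates, and the chart $\operatorname{Spec}\mathbb C[S_\Gamma]$ is not normal.

Adjoining a coordinate on which $A$ acts trivially replaces every $S_\Gamma$ by $S_\Gamma\times\mathbb N$. This extends the example to all $n\ge4$, and deduces normality for $n\le2$ from Theorem 1.1. ∎
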